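\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of the white-noise driven conditional McKean--Vlasov limit
for particles with simultaneous jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erny, L\"ocherbach and Loukianova proved that mean field systems of $N$ particles with
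simultaneous centred jumps of size $N^{-1/2}$ converge to a conditional McKean--Vlasov
equation driven by white noises. We give a short proof of this theorem, under weaker
hypotheses. We observe $n$ particles and divide their martingale part by the square root of
its covariance. By a matrix inequality of Araki and Yamagami, this square root is Lipschitz
with a constant independent of $n$. One application of Gronwall's lemma then shows that, in
the finite system and in the limit system alike, the $n$ particles are close to the same
continuous function of their initial positions and of a martingale with bracket $tI_n$. The
central limit theorem for martingales in $\R^n$ finishes the proof. No martingale problem,
subsequential limit or representation theorem for martingale measures is used.
\end{abstract}

\section{Introduction}

When the interactions in a mean field system are centred and of size $N^{-1/2}$, their
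fluctuations survive in the limit as a noise shared by all particles. The limit is then a
\emph{conditional McKean--Vlasov equation}, whose coefficients involve the law of the
solution given that noise. \citet{ELL22} established such a limit for the system
\begin{multline}\label{eq:N}
dX^{N,i}_t=b(X^{N,i}_t,\mu^N_t)\,dt+\sigma(X^{N,i}_t,\mu^N_t)\,d\beta^i_t\\
+\frac1{\sqrt N}\sum_{k\le N,\,k\ne i}\int_{\R_+\times E}
\Psi(X^{N,k}_{t-},X^{N,i}_{t-},\mu^N_{t-},u^k,u^i)\,
\ind{z\le f(X^{N,k}_{t-},\mu^N_{t-})}\,\pi^k(dt,dz,du),
\end{multline}
where $1\le i\le N$, and $\mu^N_t$ is the marginal at time $t$ of
$\mu^N=N^{-1}\sum_{i\le N}\delta_{X^{N,i}}$. The $\beta^i$ are standard Brownian motions. The
$\pi^k$ are Poisson measures with intensity $dt\,dz\,\nu(du)$, where
$\nu=\nu_1^{\otimes\N^*}$ is a probability measure on $E=\R^{\N^*}$. The initial positions
have a common law $\nu_0$ with finite second moment. All these inputs are independent.

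To write the limit, regard $\Psi(x,y,m,\cdot,\cdot)$ as an element of
$L^2(\nu_1\otimes\nu_1)$ and set
\[
\tilde\Psi(x,y,m,v)=\int\Psi(x,y,m,v,w)\,\nu_1(dw),\qquad
\kappa(x,y,m)=\big(\|\Psi(x,y,m,\cdot,\cdot)\|^2-\|\tilde\Psi(x,y,m,\cdot)\|^2\big)^{1/2}.
\]
Let $Q_m:(0,1)\to\R$ be the quantile function of $m$. Define
$h(y,m)\in L^2(dp\otimes\nu_1)$ and $g(y,m)\in L^2(dp)$ by
\begin{align*}
h(y,m)(p,v)&=\sqrt{f(Q_m(p),m)}\;\tilde\Psi(Q_m(p),y,m,v),\\
g(y,m)(p)&=\sqrt{f(Q_m(p),m)}\;\kappa(Q_m(p),y,m).
\end{align*}
The limit system is, for $i\ge1$,
\begin{equation}\label{eq:lim}
\begin{split}
d\bar X^i_t={}&b(\bar X^i_t,\mu_t)\,dt+\sigma(\bar X^i_t,\mu_t)\,d\beta^i_t
+\int_{(0,1)\times\R}h(\bar X^i_t,\mu_t)(p,v)\,W(dt,dp,dv)\\
&+\int_{(0,1)}g(\bar X^i_t,\mu_t)(p)\,W^i(dt,dp),
\qquad\qquad \mu_t=\LL(\bar X^i_t\,|\,W).
\end{split}
\end{equation}
Here $W$ and the $W^i$ are white noises in the sense of \citet{Walsh}, with intensities
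$dt\,dp\,\nu_1(dv)$ and $dt\,dp$. Each $\bar X^i_0$ has law $\nu_0$, and again all inputs are
independent. \citet{ELL22} write the last two terms as integrals against the images of $W$
and $W^i$ under $p\mapsto Q_{\mu_t}(p)$, which gives the same equation.

Their proof that \eqref{eq:N} converges to \eqref{eq:lim} has five stages. They prove that
$(\mu^N)$ is tight. They set up a martingale problem for a random measure and two particles
drawn from it. They pass to the limit in this problem, which requires upgrading weak
convergence to Wasserstein convergence. They recover white noises from a solution by the
representation theorems of \citet{EKM}. Finally they identify the random measure as a
conditional law, using an auxiliary particle system.

We know of no other proof that covers \eqref{eq:N}. The scaling $N^{-1}$, which creates no
common noise, is treated by \citet{ADF}. The scaling $N^{-1/2}$ was studied for a neuron
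model by \citet{ELL21}. Rates of convergence have since been obtained by \citet{ELL23} with
the Koml\'os--Major--Tusn\'ady coupling, by \citet{Erny} with generators of measure-valued
processes, and by \citet{BLa,BLb} with Wasserstein central limit theorems and stochastic
sewing. In these works on the scaling $N^{-1/2}$ the collective input is the same for all
receivers, and the common noise is finite dimensional. In \eqref{eq:N} the input depends on
the position and the mark of the receiver.

Our proof avoids all five stages, because it never looks for the common noise inside the
finite system. Fix $n$ and observe only the first $n$ particles. Up to $O(1/N)$, the bracket
of their martingale part is given by the same $n\times n$ matrix function $A$ in \eqref{eq:N}
and in \eqref{eq:lim}. So in both systems these particles approximately solve an equation in
$\R^n$ with diffusion matrix $A^{1/2}$, driven by a martingale $B$ with bracket $tI_n$.

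\begin{ex}
Let $\sigma=0$, $f=1$ and $\Psi=\Psi(v,w)$, and put $\xi=\|\tilde\Psi\|$. Then
$A_{ij}=\xi^2+\kappa^2\delta_{ij}$, and
\[
(A^{1/2}B)^i=\kappa B^i+\frac{\sqrt{\kappa^2+n\xi^2}-\kappa}{\sqrt n}\cdot
\frac{B^1+\dots+B^n}{\sqrt n}.
\]
The first fraction tends to $\xi$. Thus the $n$ coordinates of $B$ carry both the individual
noises and the common one.
\end{ex}

To close the equation in $\R^n$ we replace $\mu^N_t$ by the empirical measure of the $n$
observed particles. This error is small only for large $n$, so we need a Lipschitz bound on
$A^{1/2}$ that is uniform in $n$. The main observation of this paper is that such a bound is
available because $A$ is the Gram matrix of Lipschitz vectors: it is the inequality of
\citet{AY}, whose short proof we include. Gronwall's lemma then reduces the theorem to the
convergence of $B$ to a Brownian motion in the fixed dimension $n$. This Donsker-type
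statement, Theorem~\ref{thm:clt} below, is the only limit theorem we quote. It involves
neither a differential equation nor an interaction. We obtain no rate in $N$, and we do not
discuss the extension to several populations sketched in Section~5 of \citet{ELL22}.

The separate tools are known. Normalizing a martingale by the root of its bracket goes back
to \citet{Doob}. Euler schemes are used to compare jump and Gaussian dynamics by
\citet{Fournier}, \citet{ELL23} and \citet{BLa}. Comparing an exchangeable family with a
subsample is a standard step in de Finetti theory, see \citet{Aldous}. The use of quantile
functions, and the Picard iteration of Section~\ref{sec:wp}, come from \citet{ELL22}; we
only condense that part of their argument.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:res} contains the hypotheses and the theorems. Well-posedness of
\eqref{eq:lim} is proved in Section~\ref{sec:wp}, and convergence in Section~\ref{sec:conv}.
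Two elementary lemmas are proved in the Appendix.

\medskip\noindent\textbf{General notation.}
We write $D=D(\R_+,\R)$ for the Skorokhod space, and give $\PP(D)$ the weak topology. On $D$
we use the metric $d$ of \citet[Section~3.5]{EK}, for which
\begin{equation}\label{eq:d}
d(x,y)\le\sup_{t\le T}|x_t-y_t|+e^{-T}\qquad\text{for all }T>0.
\end{equation}
The set $\PP_q$ of laws on $\R$ with a finite moment of order $q$ carries the Wasserstein
distance $W_q$. If $F_m$ is the distribution function of $m$, then $Q_m(p)\le x$ if and only
if $p\le F_m(x)$. Hence $(m,p)\mapsto Q_m(p)$ is Borel, and $Q_m$ maps Lebesgue measure to
$m$. We use the classical formulas \citep[Section~2.2]{Villani}
\begin{equation}\label{eq:W}
W_q(m,m')^q=\int_0^1|Q_m-Q_{m'}|^q\,dp,\qquad W_1(m,m')=\int_\R|F_m-F_{m'}|\,dx.
\end{equation}
The norm $|\cdot|$ is Euclidean. The norm $\|\cdot\|$ is that of the Hilbert space at hand;
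for matrices it is the Hilbert--Schmidt norm. The constants $C$ and $C_T$ may change from
line to line and depend on the model, and $C_T$ also depends on a time horizon $T$.
\emph{They never depend on $n$ or $N$.}

\section{Assumptions and main results}\label{sec:res}

\subsection{Assumptions}

Lipschitz continuity in the variable $m\in\PP_1$ refers to $W_1$.

\begin{assu}\label{A1}\leavevmode
\begin{itemize}
\item[i)] The functions $b$ and $\sigma$ are Lipschitz on $\R\times\PP_1$.
\item[ii)] The function $f$ is nonnegative and bounded, and $\sqrt f$ is Lipschitz on
$\R\times\PP_1$.
\item[iii)] The function $\Psi$ is Borel, and $(x,y,m)\mapsto\Psi(x,y,m,\cdot,\cdot)$ is
bounded and Lipschitz from $\R^2\times\PP_1$ to $L^2(\nu_1\otimes\nu_1)$.
\end{itemize}
\end{assu}

In a bounded time interval, $\pi^1,\dots,\pi^N$ have finitely many atoms with $z\le\sup f$.
Between these atoms \eqref{eq:N} is a Lipschitz It\^o equation in $\R^N$. So \eqref{eq:N} has
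a unique strong solution, which is exchangeable by symmetry. For the convergence we add the
following conditions.

\begin{assu}\label{A2}\leavevmode
\begin{itemize}
\item[i)] $\int_E\Psi(x,y,m,u^1,u^2)\,\nu(du)=0$ for all $x,y,m$.
\item[ii)] $\eta(r):=\sup_{x,y,m}\int_E\big(\Psi^2\ind{|\Psi|>r}\big)(x,y,m,u^1,u^2)\,\nu(du)$
tends to $0$ as $r\to\infty$.
\item[iii)] $\sup|b|+\sup|\sigma|<\infty$.
\end{itemize}
\end{assu}

\begin{rem}
Assumptions 1 and 2 of \citet{ELL22} imply our Assumption~\ref{A1}, and their Assumption~3
implies our Assumption~\ref{A2}. We do not need their conditions $f>0$ and $\inf\kappa>0$,
and uniform integrability of $\Psi^2$ replaces their condition
$\int\sup_{x,y,m}|\Psi|^3\,d\nu<\infty$.
\end{rem}

\subsection{Main results}

Let $(\mathcal G_t)$ be the augmented filtration generated by the inputs of \eqref{eq:lim}.
A strong solution is a continuous $(\mathcal G_t)$-adapted solution.

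\begin{thm}\label{thm:wp}
Suppose that Assumption~\ref{A1} holds. Then \eqref{eq:lim} has exactly one strong solution
whose second moments are bounded on compact time intervals. If $\nu_0\in\PP_q$ with $q\ge2$,
then $\E\sup_{t\le T}|\bar X^i_t|^q<\infty$ for all $T$. Given $W$, the processes $\bar X^i$
are i.i.d.\ with law $\mu=\LL(\bar X^1|W)$. In particular they are exchangeable, with
directing measure $\mu$.
\end{thm}

\begin{thm}\label{thm:X}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold, and put $X^{N,i}=0$ for $i>N$. Then
$(X^{N,i})_{i\ge1}\to(\bar X^i)_{i\ge1}$ in law in $D^{\N^*}$ as $N\to\infty$.
\end{thm}

\begin{thm}\label{thm:mu}
Under the same assumptions, $\mu^N\to\mu=\LL(\bar X^1|W)$ in law in $\PP(D)$.
\end{thm}

\begin{rem}
These statements cover Theorems 2.3--2.5 of \citet{ELL22}, numbered as in the preprint of
March 2021. Theorem~2.3 there also asserts finite fourth moments. Since $\bar X^i_0$ has law
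$\nu_0$, that assertion requires $\nu_0\in\PP_4$, and it is then the case $q=4$ above.
\end{rem}

\section{Proof of Theorem~\ref{thm:wp}}\label{sec:wp}

Collect the coefficients into one map $c=(b,\sigma,h,g)$, with values in the Hilbert space
$\R^2\oplus L^2(dp\otimes\nu_1)\oplus L^2(dp)$.

\begin{lem}\label{lem:c}
Under Assumption~\ref{A1}, the maps $h$ and $g$ are bounded, and for $m,m'\in\PP_2$,
\begin{equation}\label{eq:c2}
\|c(y,m)-c(y',m')\|^2\le C\big(|y-y'|^2+W_2(m,m')^2\big).
\end{equation}
If $b$ and $\sigma$ are bounded, then also
\begin{equation}\label{eq:c1}
\|c(y,m)-c(y,m')\|^2\le C\,W_1(m,m').
\end{equation}
\end{lem}

\begin{proof}
In $L^2(\nu_1\otimes\nu_1)$, the function $\tilde\Psi$ is the orthogonal projection of $\Psi$
on the functions of the first mark, so $\kappa=\|\Psi-\tilde\Psi\|$. Therefore $\tilde\Psi$
(with values in $L^2(\nu_1)$) and $\kappa$ are bounded and Lipschitz in $(x,y,m)$, and so are
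their products with $\sqrt f$. Substituting $x=Q_m(p)$ and integrating in $p$, we see that
$h$ and $g$ are bounded and that
\[
\|c(y,m)-c(y',m')\|^2\le
C\Big(|y-y'|^2+W_1(m,m')^2+\int_0^11\wedge|Q_m-Q_{m'}|^2\,dp\Big).
\]
By \eqref{eq:W} the integral is at most $\min(W_2^2,W_1)$. This gives \eqref{eq:c2}, and it
gives \eqref{eq:c1} when $W_1\le1$. When $W_1>1$, \eqref{eq:c1} holds because $c$ is bounded.
\end{proof}

Fix $i$, and $q\ge2$ with $\nu_0\in\PP_q$; in this section constants may depend on $q$. Let
$\mathcal S_q$ be the space of continuous adapted processes $X$ with
$\E\sup_{t\le T}|X_t|^q<\infty$ for all $T$. For $X\in\mathcal S_q$, let $\mu^X$ be a regular
conditional law of the path $X$ given $W$. Its marginals $\mu^X_t$ are almost surely
$W_2$-continuous in $t$, by dominated convergence. They are adapted: the increments of $W$
after $t$ are independent of $\mathcal G_t$, so $\mu^X_t$ is also the law of $X_t$ given $W$
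up to time $t$. Hence $(X_t,\mu^X_t)$ is predictable. Define $\Gamma X$ as $\bar X^i_0$ plus
the integral of the right side of \eqref{eq:lim}, with $(X,\mu^X)$ in place of
$(\bar X^i,\mu)$.

The conditional law of $(X_s,X'_s)$ given $W$ is a coupling of $\mu^X_s$ and $\mu^{X'}_s$, so
$W_2(\mu^X_s,\mu^{X'}_s)^q\le\E[\,|X_s-X'_s|^q\,|\,W]$. By \eqref{eq:c2} and the
inequalities of H\"older and Burkholder--Davis--Gundy,
\begin{equation}\label{eq:picard}
\E\sup_{s\le t}|(\Gamma X)_s-(\Gamma X')_s|^q\le C_T\int_0^t\E|X_s-X'_s|^q\,ds,
\qquad t\le T.
\end{equation}
Since $\Gamma0\in\mathcal S_q$, it follows that $\Gamma$ preserves $\mathcal S_q$ and that
\[
\E\sup_{s\le T}|(\Gamma^{k+1}0)_s-(\Gamma^k0)_s|^q\le C_T^{k+1}/k!.
\]
So the iterates $\Gamma^k0$ converge in $\mathcal S_q$ to a fixed point $\bar X^i$. Any
solution with locally bounded second moments lies in $\mathcal S_2$, by Doob's inequality
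and the linear growth of $c$. Uniqueness then follows from \eqref{eq:picard} and Gronwall's
lemma.

Each iterate, and hence $\bar X^i$, is a measurable function of
$(\bar X^i_0,\beta^i,W^i,W)$, and this function does not depend on $i$. So the $\bar X^i$ are
i.i.d.\ given $W$. \qed

\section{Proof of Theorems~\ref{thm:X} and~\ref{thm:mu}}\label{sec:conv}

Assumptions~\ref{A1} and~\ref{A2} are now in force. We treat the limit system as the case
$N=\infty$, writing $X^{\infty,i}=\bar X^i$, $\mu^\infty=\mu$ and $1/\infty=0$. For an
integer $n$ with $n\le N\le\infty$, put
\[
\bX^N=(X^{N,1},\dots,X^{N,n}),\qquad \mu^{N,n}=\frac1n\sum_{i\le n}\delta_{X^{N,i}}.
\]
The dependence of vectors and matrices on $n$ is left implicit.

\subsection{The covariance of $n$ particles}

For $x\in\R^n$ and $m\in\PP_2$, let $m_x=n^{-1}\sum_{i\le n}\delta_{x^i}$ and
$\bb(x,m)=(b(x^i,m))_{i\le n}$. Define the $n\times n$ matrix
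\[
A_{ij}(x,m)=\langle h(x^i,m),h(x^j,m)\rangle
+\delta_{ij}\big(\sigma(x^i,m)^2+\|g(x^i,m)\|^2\big).
\]
Its entries are bounded by a constant $C$. The Poisson measures and white noises enter the
rest of the proof only through the next lemma.

\begin{lem}\label{lem:bracket}
For $n\le N\le\infty$, the process
$M^N_t=\bX^N_t-\bX^N_0-\int_0^t\bb(\bX^N_s,\mu^N_s)\,ds$ is a square integrable martingale.
Its predictable bracket is $\int_0^tA^N_s\,ds$, where $A^N$ is a predictable process of
positive semidefinite matrices such that
\begin{equation}\label{eq:AN}
\max_{i,j\le n}\big|A^N_{s,ij}-A_{ij}(\bX^N_{s-},\mu^N_{s-})\big|\le C/N.
\end{equation}
Moreover $M^\infty$ is continuous, and $\E\sup_{t\le T}|\Delta M^N_t|^2\to0$ as $N\to\infty$,
for fixed $n$ and $T$.
\end{lem}

\begin{proof}
For $N=\infty$ this is read off from \eqref{eq:lim}, since the noises are independent. Let
$N<\infty$. Write $f_k$, $\sigma_i$, $\Psi_{ki}$, $\tilde\Psi_{ki}$, $\kappa_{ki}$ for the
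coefficients evaluated at the sender $X^{N,k}_{s-}$, the receiver $X^{N,i}_{s-}$ and the
measure $\mu^N_{s-}$. By Assumption~\ref{A2}~i), compensating the $\pi^k$ does not change
\eqref{eq:N}. So $M^N$ is a square integrable martingale, with the positive semidefinite
bracket density
\[
A^N_{s,ij}=\delta_{ij}\sigma_i^2+\frac1N\sum_{k\notin\{i,j\}}f_k
\int_E\Psi_{ki}(u^k,u^i)\Psi_{kj}(u^k,u^j)\,\nu(du).
\]
As $\nu$ is a product measure, the integral equals
$\langle\tilde\Psi_{ki},\tilde\Psi_{kj}\rangle+\delta_{ij}\kappa_{ki}^2$. If we use this
expression and sum over all $k\le N$, we obtain exactly $A_{ij}(\bX^N_{s-},\mu^N_{s-})$,
because $Q_m$ maps Lebesgue measure to $m$. At most two bounded terms have been added to the
sum, which proves \eqref{eq:AN}. Finally, for $\varepsilon>0$,
\[
\E\sup_{t\le T}|\Delta M^{N,i}_t|^2
\le\varepsilon^2+\E\sum_{t\le T}|\Delta M^{N,i}_t|^2\ind{|\Delta M^{N,i}_t|>\varepsilon}
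\le\varepsilon^2+T\,\eta(\varepsilon\sqrt N)\sup f.
\]
Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

Since $b$ and the diagonal of $A^N$ are bounded, the lemma gives
\begin{equation}\label{eq:mom}
\E|X^{N,i}_t-X^{N,i}_s|^2\le C_T|t-s|,\qquad \E|X^{N,i}_t|^2\le C_T,\qquad s,t\le T.
\end{equation}

\subsection{Two estimates uniform in the number of particles}

Both lemmas of this subsection are proved in the Appendix. The first says that $n$ particles
suffice to estimate $\mu^N$.

\begin{lem}\label{lem:sample}
For $n\le N\le\infty$, $t\le T$ and every Borel function $\phi:D\to[0,1]$,
\[
\E|\mu^{N,n}(\phi)-\mu^N(\phi)|\le n^{-1/2},\qquad
\E\,W_1(\mu^{N,n}_t,\mu^N_t)\le C_T\,n^{-1/4}.
\]
\end{lem}

\begin{lem}[\citealp{AY}]\label{lem:AY}
Let $a_1,\dots,a_n$ and $a'_1,\dots,a'_n$ be vectors of a real Hilbert space, with Gram
matrices $G=(\langle a_i,a_j\rangle)$ and $G'=(\langle a'_i,a'_j\rangle)$. Then
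\[
\|G^{1/2}-(G')^{1/2}\|^2\le2\sum_{i\le n}\|a_i-a'_i\|^2.
\]
\end{lem}

The matrix $A(x,m)$ is the Gram matrix of $n$ vectors of
$L^2(dp\otimes\nu_1)\oplus(\R\oplus L^2(dp))^n$. The $i$-th vector has $h(x^i,m)$ in the first
summand, $(\sigma(x^i,m),g(x^i,m))$ in the $i$-th of the other $n$ summands, and zeros
elsewhere. Setting $\Sigma=A^{1/2}$, we get from Lemma~\ref{lem:AY}
\[
|\bb(x,m)-\bb(y,m')|^2+\|\Sigma(x,m)-\Sigma(y,m')\|^2
\le2\sum_{i\le n}\|c(x^i,m)-c(y^i,m')\|^2.
\]
Take $m'=m_y$. On the right side, pass from $(x^i,m)$ to $(x^i,m_x)$ by \eqref{eq:c1}, and
then to $(y^i,m_y)$ by \eqref{eq:c2}. Since $nW_2(m_x,m_y)^2\le|x-y|^2$, this gives
\begin{equation}\label{eq:key}
|\bb(x,m)-\bb(y,m_y)|^2+\|\Sigma(x,m)-\Sigma(y,m_y)\|^2
\le C\big(|x-y|^2+n\,W_1(m_x,m)\big).
\end{equation}

\subsection{One Euler scheme for both systems}

For $x\in\R^n$ and $w\in D(\R_+,\R^n)$, define $y=\Phi_n(x,w)\in D^n$ by $y_0=x$ and
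\[
y_t=y_r+(t-r)\,\bb(y_r,m_{y_r})+\Sigma(y_r,m_{y_r})(w_t-w_r),
\qquad r<t\le r+\tfrac1n,\quad r=0,\tfrac1n,\tfrac2n,\dots
\]
The map $\Phi_n$ does not depend on $N$. It is Borel, and it is continuous for locally uniform
convergence, because its coefficients are continuous by \eqref{eq:key}. Skorokhod convergence
to a continuous path is locally uniform. So $\Phi_n$ is Skorokhod continuous at every $(x,w)$
with $w$ continuous.

\begin{prop}\label{prop:euler}
For every $n$ there is an integer $N_0\ge n$ with the following property. For
$N_0\le N\le\infty$, an extension of the filtered probability space carries an $\R^n$-valued
square integrable martingale $B^N$ with
\begin{equation}\label{eq:B}
B^N_0=0,\qquad\langle B^N\rangle_t=tI_n,\qquad|\Delta B^N_t|\le\sqrt n\,|\Delta M^N_t|,
\end{equation}
such that $Y^N=\Phi_n(\bX^N_0,B^N)$ satisfies, for all $T$,
\begin{equation}\label{eq:euler}
\frac1n\sum_{i\le n}\E\sup_{t\le T}|X^{N,i}_t-Y^{N,i}_t|^2\le C_T\,n^{-1/4}.
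\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: normalization.} The matrix $A^N_s$ may be singular, so we add a small noise.
Adjoin an independent $n$-dimensional Brownian motion $Z$, and set
\[
S_s=(A^N_s+n^{-1}I_n)^{1/2},\qquad
B^N_t=\int_0^tS_s^{-1}\big(dM^N_s+n^{-1/2}dZ_s\big).
\]
The martingale $M^N+n^{-1/2}Z$ has bracket density $S_s^2$, and $S_s^{-1}$ has operator norm
at most $\sqrt n$. This proves \eqref{eq:B}. By construction,
\begin{equation}\label{eq:X}
\bX^N_t=\bX^N_0+\int_0^t\bb(\bX^N_s,\mu^N_s)\,ds+\int_0^tS_s\,dB^N_s-n^{-1/2}Z_t.
\end{equation}
The eigenvalues of $S_s-(A^N_s)^{1/2}$ lie in $[0,n^{-1/2}]$, so
$\|S_s-(A^N_s)^{1/2}\|\le1$. The square root is uniformly continuous on bounded sets of
positive semidefinite $n\times n$ matrices. By \eqref{eq:AN}, we can therefore choose a
deterministic $N_0=N_0(n)$ such that
\begin{equation}\label{eq:S}
\|S_s-\Sigma(\bX^N_{s-},\mu^N_{s-})\|\le2\qquad\text{for all $s>0$ and }N_0\le N\le\infty.
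\end{equation}

\emph{Step 2: Gronwall's lemma.} Write $\bX=\bX^N$, $Y=Y^N$ and
$\tau(s)=(\lceil ns\rceil-1)/n$. By the definition of $\Phi_n$,
\begin{equation}\label{eq:Y}
Y_t=\bX_0+\int_0^t\bb(Y_{\tau(s)},m_{Y_{\tau(s)}})\,ds
+\int_0^t\Sigma(Y_{\tau(s)},m_{Y_{\tau(s)}})\,dB^N_s.
\end{equation}
Let $\mathcal E(t)=\sum_{i\le n}\E\sup_{s\le t}|X^{N,i}_s-Y^i_s|^2$, which is finite because
the coefficients are bounded. Since $\langle B^N\rangle_t=tI_n$, Doob's inequality gives
\[
\sum_{i\le n}\E\sup_{r\le t}\Big|\Big(\int_0^rH_s\,dB^N_s\Big)^i\Big|^2
\le4\,\E\int_0^t\|H_s\|^2ds
\]
for every bounded predictable matrix process $H$. It also gives
$\sum_{i\le n}\E\sup_{s\le T}|n^{-1/2}Z^i_s|^2\le4T$. Subtract \eqref{eq:Y} from
\eqref{eq:X}, and use these two bounds and the Cauchy--Schwarz inequality for the drift. Then
apply \eqref{eq:S}, and \eqref{eq:key} with $x=\bX_s$, $m=\mu^N_s$ and $y=Y_{\tau(s)}$. Left
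limits do not affect integrals in $ds$, so for $t\le T$,
\[
\mathcal E(t)\le C_T+C_T\int_0^t
\Big(\E|\bX_s-Y_{\tau(s)}|^2+n\,\E\,W_1(\mu^{N,n}_s,\mu^N_s)\Big)ds.
\]
By \eqref{eq:mom}, and since $0\le s-\tau(s)\le1/n$,
\[
\E|\bX_s-Y_{\tau(s)}|^2\le2\,\E|\bX_s-\bX_{\tau(s)}|^2+2\,\mathcal E(s)
\le C_T+2\,\mathcal E(s).
\]
With Lemma~\ref{lem:sample} we obtain
$\mathcal E(t)\le C_T\,n^{3/4}+C_T\int_0^t\mathcal E(s)\,ds$. Gronwall's lemma gives
$\mathcal E(T)\le C_T\,n^{3/4}$, which is \eqref{eq:euler}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:X}}

We use the following special case of the martingale central limit theorem; see
\citet[Chapter~7, Theorem~1.4(b)]{EK} or the survey of \citet{Whitt}.

\begin{thm}\label{thm:clt}
Fix $n$. Let $B^N$ be c\`adl\`ag square integrable martingales in $\R^n$, each on its own
filtered probability space, with $B^N_0=0$ and $\langle B^N\rangle_t=tI_n$. If
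$\E\sup_{t\le T}|\Delta B^N_t|^2\to0$ for every $T$, then $B^N$ converges in law in
$D(\R_+,\R^n)$ to a standard Brownian motion.
\end{thm}

\emph{Step 1: $N\to\infty$ with $n$ fixed.} By \eqref{eq:B} and Lemma~\ref{lem:bracket}, the
martingales $B^N$ satisfy the hypotheses of Theorem~\ref{thm:clt}. They still do so under
$\Prob(\,\cdot\,|\,\bX^N_0\in U)$, for any Borel set $U$ with $\nu_0^{\otimes n}(U)>0$. Indeed
the conditioning event is known at time $0$, and its probability does not depend on $N$. Hence
$(\bX^N_0,B^N)$ converges in law to the product of $\nu_0^{\otimes n}$ and Wiener measure.
This product is the law of $(\bX^\infty_0,B^\infty)$, by L\'evy's characterization, since
$B^\infty$ is a continuous martingale with bracket $tI_n$. The continuous mapping theorem,
applied to $\Phi_n$, yields
\begin{equation}\label{eq:Yconv}
Y^N\to Y^\infty\quad\text{in law in }D^n.
\end{equation}

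\emph{Step 2: $n\to\infty$.} Fix $k$ and a bounded function $\varphi:D^k\to\R$ with
$|\varphi(x)-\varphi(y)|\le\sum_{i\le k}d(x^i,y^i)$. For $n\ge k$, let $\varphi_n:D^n\to\R$ be
the average of $\varphi(x^{i_1},\dots,x^{i_k})$ over all $k$-tuples of distinct indices. Then
$|\varphi_n(x)-\varphi_n(y)|\le\frac kn\sum_{i\le n}d(x^i,y^i)$. By exchangeability,
$\E\varphi(X^{N,1},\dots,X^{N,k})=\E\varphi_n(\bX^N)$. So \eqref{eq:d} and \eqref{eq:euler}
give, for $N_0(n)\le N\le\infty$,
\[
\big|\E\varphi(X^{N,1},\dots,X^{N,k})-\E\varphi_n(Y^N)\big|
\le k\big(C_T\,n^{-1/8}+e^{-T}\big).
\]
Using this for large $N$ and for $N=\infty$, together with \eqref{eq:Yconv}, we get
\[
\limsup_{N\to\infty}
\big|\E\varphi(X^{N,1},\dots,X^{N,k})-\E\varphi(\bar X^1,\dots,\bar X^k)\big|
\le2k\big(C_T\,n^{-1/8}+e^{-T}\big).
\]
Let $n\to\infty$ and then $T\to\infty$. The first $k$ coordinates thus converge in law for
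every $k$, which is convergence in law in $D^{\N^*}$. \qed

\subsection{Proof of Theorem~\ref{thm:mu}}

As $D$ is separable, there are continuous functions $\phi_l:D\to[0,1]$, $l\ge1$, such that
$\rho(m,m')=\sum_l2^{-l}|m(\phi_l)-m'(\phi_l)|$ metrizes $\PP(D)$. By Lemma~\ref{lem:sample},
$\E\rho(\mu^{N,n},\mu^N)\le n^{-1/2}$ for $n\le N\le\infty$. If $\Theta:\PP(D)\to\R$ is bounded
and $1$-Lipschitz for $\rho$, then
\[
|\E\Theta(\mu^N)-\E\Theta(\mu)|
\le|\E\Theta(\mu^{N,n})-\E\Theta(\mu^{\infty,n})|+2n^{-1/2}.
\]
The measure $\mu^{N,n}$ is a continuous function of $(X^{N,1},\dots,X^{N,n})$. So the first
term on the right tends to $0$ as $N\to\infty$, by Theorem~\ref{thm:X}. Now let
$n\to\infty$. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:sample}}

Put $\zeta_i=\phi(X^{N,i})$. If $N=\infty$, then given $W$ the $\zeta_i$ are i.i.d.\ with mean
$\mu(\phi)$ and variance at most $1$, which gives the first bound. If $N=n$ there is nothing
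to prove. If $n<N<\infty$, then $\mu^{N,n}(\phi)-\mu^N(\phi)=\sum_{i\le N}\alpha_i\zeta_i$
with $\alpha_i=n^{-1}\ind{i\le n}-N^{-1}$. Since $\sum_i\alpha_i=0$ and
$\sum_i\alpha_i^2=n^{-1}-N^{-1}$, exchangeability gives
\[
\E\Big(\sum_i\alpha_i\zeta_i\Big)^2
=\big(\E[\zeta_1^2]-\E[\zeta_1\zeta_2]\big)\sum_i\alpha_i^2\le\frac1n.
\]

For the second bound, let $\theta(x)=\E|F_{\mu^{N,n}_t}(x)-F_{\mu^N_t}(x)|$. The first bound
gives $\theta(x)\le n^{-1/2}$. Both random measures have mean $\LL(X^{N,1}_t)$. Considering
the masses of $(-\infty,x]$ for $x<0$, and of $(x,\infty)$ for $x>0$, we get from
\eqref{eq:mom} that $\theta(x)\le2\,\Prob(|X^{N,1}_t|\ge|x|)\le C_T\,x^{-2}$. By \eqref{eq:W},
\[
\E\,W_1(\mu^{N,n}_t,\mu^N_t)=\int_\R\theta(x)\,dx
\le\int_\R\min\big(n^{-1/2},C_T\,x^{-2}\big)\,dx=4\sqrt{C_T}\,n^{-1/4}.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:AY}}

The argument is a known one; compare \citet{K85,K86}. The $2n$ vectors span a finite
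dimensional space. Choose an orthonormal basis of it, and let $R$ and $R'$ be the matrices
with columns $a_i$ and $a'_i$, so that $G=R^\top R$ and $G'=(R')^\top R'$. Consider the
symmetric matrix
\[
P=\begin{pmatrix}0&R^\top\\R&0\end{pmatrix},\qquad\text{for which}\qquad
|P|:=(P^2)^{1/2}=\begin{pmatrix}G^{1/2}&0\\0&(RR^\top)^{1/2}\end{pmatrix},
\]
and define $P'$ in the same way. Let $(e_k)$ and $(e'_l)$ be orthonormal eigenbases of $P$ and
$P'$, with eigenvalues $\lambda_k$ and $\lambda'_l$. Every square matrix $H$ of this size
satisfies $\|H\|^2=\sum_{k,l}\langle e_k,He'_l\rangle^2$. Therefore
\begin{align*}
\|G^{1/2}-(G')^{1/2}\|^2\le\big\||P|-|P'|\big\|^2
&=\sum_{k,l}\big(|\lambda_k|-|\lambda'_l|\big)^2\langle e_k,e'_l\rangle^2\\
&\le\sum_{k,l}(\lambda_k-\lambda'_l)^2\langle e_k,e'_l\rangle^2=\|P-P'\|^2.
\end{align*}
The last quantity equals $2\|R-R'\|^2=2\sum_i\|a_i-a'_i\|^2$. \qed

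\end{document}
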